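\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\NP}{{\mathsf{NP}}}
\newcommand\pcase[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}
\title{Single-Exponential Algorithms for Longest Paths and Hamilton Cycles in Graphs Close to Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Hamilton cycles and longest paths can be found in polynomial time in interval graphs. We show that adding $k$ vertices with arbitrary neighborhoods costs only a factor $2^{O(k)}$. More precisely, a longest cycle, a longest path, and a longest path between two given vertices can be found in $2^{O(k)}n^{O(1)}$ time in every $n$-vertex graph that becomes an interval graph after $k$ vertices are deleted. The vertices may have nonnegative weights, and the dependence on $k$ is optimal under the Exponential Time Hypothesis. Fixed-parameter algorithms for Hamiltonicity were previously known for the distance to \emph{proper} interval graphs, and our case $k=1$ already contains Damaschke's problem on Hamilton paths with two prescribed ends. We obtain the same bound for graphs that are $k$ given vertices away from a circular-arc graph, and for a parameter that generalizes both treewidth and the distance to interval graphs.
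\end{abstract}

\section{Introduction}\label{s-intro}

Interval graphs are among the best understood classes on which {\sc Hamilton Cycle} is tractable. Keil~\cite{Ke85} solved the problem on them in linear time. Broersma, Fiala, Golovach, Kaiser, Paulusma and Proskurowski~\cite{BFGKPP15} completed a theory in which one invariant, the scattering number, determines whether an interval graph is traceable, hamiltonian or $k$-Hamilton-connected.

This theory does not survive the addition of a single vertex. Join a new vertex to two vertices $s$ and $t$ of an interval graph. The result is hamiltonian if and only if the interval graph has a Hamilton path from $s$ to $t$. Damaschke~\cite{Da93} asked in 1993 for the complexity of deciding this, and his question heads the list of open problems in~\cite{BFGKPP15}. We consider the general situation, in which $k$ vertices are added in an arbitrary way. We show that the Hamiltonicity problems and their optimization versions are then fixed-parameter tractable, with the best possible type of dependence on~$k$.

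\subsection{Terminology}\label{s-term}

Graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph $G=(V,E)$. \emph{Interval graphs} and \emph{circular-arc graphs} are the intersection graphs of intervals of the real line and of arcs of a circle, respectively. An interval graph is \emph{proper} if it has a model in which no interval contains another. A set $A\subseteq V$ is an \emph{interval deletion set} if $G-A$ is an interval graph. A \emph{linear forest} is a set of edges that form vertex-disjoint paths.

In {\sc Longest $(s,t)$-Path} we are given $G$, two vertices $s$ and $t$, and nonnegative integer weights on the vertices. We have to find a path from $s$ to $t$ of maximum total weight. The problems {\sc Longest Path} and {\sc Longest Cycle} are defined likewise, without prescribed vertices. With unit weights these three problems contain {\sc 2-Hamilton Path}, {\sc Hamilton Path} and {\sc Hamilton Cycle}. The polynomial dependence on the bit length of the weights is left out of our time bounds.

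{\sc Path Cover} and {\sc Cycle Cover} ask for a partition of $V$ into as few paths, or cycles, as possible. In {\sc $\ell$-Path Cover}, each of $\ell$ given vertices must in addition be an end of its path.

Let $\cI$ be the class of interval graphs. A \emph{tree $\cI$-decomposition} of $G$ is a tree decomposition together with a set $L\subseteq V$ with two properties. Every vertex of $L$ lies in exactly one bag, which is a leaf, and the vertices of $L$ in any one bag induce an interval graph. Its width is the largest number of vertices outside $L$ in a bag, minus one. The least width is the \emph{$\cI$-treewidth} of $G$; see~\cite{EGHK21,JKW23}. It is at most the treewidth of $G$, and at most the size of any interval deletion set.

\subsection{Known Results}\label{s-known}

\noindent{\it Interval and circular-arc graphs.}
On interval graphs, {\sc Path Cover} takes linear time~\cite{AP90,Da93}. Asdre and Nikolopoulos~\cite{AN10} solved {\sc $1$-Path Cover} in polynomial time and asked about {\sc $\ell$-Path Cover}. Li and Wu~\cite{LW17} later reached linear time for $\ell=1$. The results of~\cite{BFGKPP15} settle {\sc 2-Hamilton Path} unless the scattering number is $0$ or $1$, and we have found no published solution of the remaining cases. Ioannidou, Mertzios and Nikolopoulos~\cite{IMN11} solved {\sc Longest Path} on interval graphs in $O(n^4)$ time. On circular-arc graphs, polynomial algorithms exist for {\sc Hamilton Cycle}~\cite{SCH92} and for {\sc Longest Path}~\cite{MB14}. On chordal graphs, {\sc Hamilton Cycle} is $\NP$-complete~\cite{Mu96}.

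\medskip
\noindent{\it Structural parameters.}
Hamilton cycles can be found in $2^{O(k)}n^{O(1)}$ time in graphs of treewidth $k$~\cite{BCKN15}. For clique-width the problem is $\mathsf{W}[1]$-hard~\cite{FGLS10}. A recent overview of such results is given in~\cite{BKKRS25}.

The results closest to ours measure the distance from \emph{proper} interval graphs. Golovach, Krithika, Sahu, Saurabh and Zehavi~\cite{GKSSZ20} solved {\sc Path Cover} and {\sc Cycle Cover} in $2^{O(k\log k)}n^{O(1)}$ time when deleting $k$ vertices leaves a proper interval graph. Giannopoulou, Mertzios and Niedermeier~\cite{GMN17} used the same parameter to speed up {\sc Longest Path} on inputs that are themselves interval graphs. Chaplick, Fomin, Golovach, Knop and Zeman~\cite{CFGKZ21} gave polynomial kernels and compressions for the two cover problems on proper $H$-graphs. We know of no earlier fixed-parameter algorithm for any of our problems with the distance to arbitrary interval graphs as the parameter.

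\subsection{Our Results}\label{s-ours}

\begin{theorem}\label{t-main}
{\sc Longest $(s,t)$-Path}, {\sc Longest Path} and {\sc Longest Cycle} can be solved in $2^{O(k)}n^{O(1)}$ time on graphs that have an interval deletion set of size~$k$.
\end{theorem}

In particular, this bound holds for {\sc Hamilton Cycle}, {\sc Hamilton Path} and {\sc 2-Hamilton Path}. The algorithm is deterministic, and the deletion set need not be given. Under the Exponential Time Hypothesis, {\sc Hamilton Cycle} has no $2^{o(n)}$ time algorithm~\cite{IPZ01}. As $k\le n$, the factor $2^{O(k)}$ cannot then be replaced by $2^{o(k)}$. The degree of the polynomial factor is an absolute constant, but it is large, and we have not tried to reduce it.

The theorem extends in two directions.

\begin{theorem}\label{t-ext}
The problems of Theorem~\ref{t-main} can be solved in $2^{O(k)}n^{O(1)}$ time
\begin{enumerate}[\quad(i)]
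\item on graphs of $\cI$-treewidth $k$, and
\item on graphs given with $k$ vertices whose deletion leaves a circular-arc graph.
\end{enumerate}
\end{theorem}

Part~(i) covers graphs of bounded treewidth and interval graphs at the same time. Part~(ii) concerns one of the two superclasses proposed for study in~\cite{BFGKPP15}. Finally, both theorems of~\cite{GKSSZ20} carry over from proper interval graphs to all interval graphs, with a better dependence on $k$ for {\sc Path Cover}.

\begin{corollary}\label{c-cover}
On graphs with an interval deletion set of size $k$, {\sc Path Cover} can be solved in $2^{O(k)}n^{O(1)}$ time, {\sc $\ell$-Path Cover} in $2^{O(k+\ell)}n^{O(1)}$ time, and {\sc Cycle Cover} in $2^{O(k\log k)}n^{O(1)}$ time.
\end{corollary}

\subsection{Our Proof Method}\label{s-method}

We read the real line as time. Every edge of a path is given a time at which its two intervals overlap. An interval then behaves like a job that must be served twice between its release and its deadline. Serving the earliest deadline first is the rule behind the algorithms of Keil~\cite{Ke85} and Damaschke~\cite{Da93}. When the rule holds exactly, an instance splits into pieces described by two times and a bound on the deadlines. Dynamic programming over such pieces was used by Baptiste~\cite{Ba06} for scheduling, and in a related form in~\cite{IMN11}.

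With added vertices the rule cannot always be enforced, because an exchange that repairs it may disconnect the path. A split can then be crossed by a number of intervals that grows with $k$. Guessing all of them would put $k$ in the exponent of $n$.

We avoid this by choosing carefully where to split. In Section~\ref{s-tours} we combine exchanges, in the spirit of the patching argument of Gilmore and Gomory~\cite{GG64}, to show that the remaining violations of the rule are sparse. We then prove our key lemma. It provides splitting times at which all but \emph{six} of the relevant intervals belong to a list of $O(k)$ intervals, and this list is determined by three points of the line. In Section~\ref{s-algo} we deduce that some optimal path has a decomposition of width $O(k)$ whose pieces come from a family of size $2^{O(k)}n^{O(1)}$. We search this family by dynamic programming, as Bouchitt\'e and Todinca~\cite{BT01} do for treewidth, and keep the tables small by the rank-based method of~\cite{BCKN15}. Section~\ref{s-ext} contains the extensions.

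\section{Tours and Splitting Times}\label{s-tours}

We concentrate on {\sc Longest $(s,t)$-Path}. The path consisting of the edge $st$ can be considered separately, so we assume that $s$ and $t$ are nonadjacent and that some path joins them. An $(s,t)$-path is \emph{optimal} if it has maximum weight and, subject to this, as many vertices as possible.

Throughout this section, $U\subseteq V$ induces an interval graph. The set $A\subseteq V\setminus U$ has at most $k$ vertices and contains $s$, $t$ and all neighbors of $U$ outside $U$. We fix a model $I_v=[\ell_v,r_v]$, $v\in U$, in which all endpoints are distinct. Such a model can be computed in polynomial time~\cite{BL76}.

Let $P$ be an optimal path, and close it to a cycle by an auxiliary edge $st$. Subdivide every edge $uv$ with $u,v\in U$ by a new node, called a \emph{stop}. We identify this stop with a point of $I_u\cap I_v$, chosen so that all stops are distinct and none is an endpoint. The resulting cycle is a \emph{tour}. An edge of the tour between a vertex $v$ and a stop $x$ is a \emph{slot}, written $(v,x)$. Every stop has two slots.

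A vertex of $U$ on the tour also has two slots, unless it is adjacent on the tour to a vertex of $A$. In that case we call it a \emph{terminal}. There are at most $2k$ terminals. Moreover,
\begin{equation}\label{e-sat}
\text{every $v\in U$ such that $I_v$ contains a stop lies on the tour.}
\end{equation}
Otherwise we could insert $v$ between the two vertices at that stop, contrary to the optimality of $P$.

A \emph{rearrangement} of the tour is a cycle on the same nodes that is obtained by replacing some slots by new slots $(v,x)$ with $v\in U$ and $x\in I_v$. It is the tour of an optimal path that differs from $P$ only in edges of $G[U]$, and it has the same terminals.

The \emph{slack} of a slot $(v,x)$ is $r_v-x$. List the slacks of all slots in nonincreasing order. A tour is \emph{normal} if no rearrangement has a lexicographically smaller list. Every tour has a normal rearrangement, since it has only finitely many rearrangements. In a normal tour,
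\begin{equation}\label{e-normal}
\text{\parbox{0.85\textwidth}{there is no rearrangement in which every new slot has smaller slack than some removed slot.}}
\end{equation}
From now on we assume that the tour of $P$ is normal.

Orient the tour. Two slots are \emph{parallel} if both lead from a vertex to a stop, or both lead from a stop to a vertex. This does not depend on the orientation chosen. The two slots of a vertex are not parallel, and neither are the two slots of a stop.

A slot $(w,y)$ is \emph{pending} at time $z$ if $\ell_w<z<y$. A slot $(v,x)$ \emph{overtakes} $(w,y)$ if $(w,y)$ is pending at $x$ and $r_w<r_v$. In that case both $I_v$ and $I_w$ contain $x$ and $y$. So the two slots can be \emph{exchanged} for $(v,y)$ and $(w,x)$, and both new slots have smaller slack than $(v,x)$. Our first lemma records what the connectivity of the tour allows.

\begin{lemma}\label{l-exchange}
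A normal tour has the following properties.
\begin{enumerate}[\quad(i)]
\item If one slot overtakes another, then the two are parallel.
\item If a slot overtakes two distinct slots $(w,y)$ and $(w',y')$, then $y$ and $y'$ do not both lie in $I_w\cap I_{w'}$.
\item Let $\alpha$ and $\alpha'$ be distinct slots. There are no three edge-disjoint subpaths of the tour, avoiding $\alpha$ and $\alpha'$, each of which contains a slot overtaken by $\alpha$ and a slot overtaken by $\alpha'$. (These two slots may coincide.)
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Exchanging two slots that are not parallel reverses a section of the tour and leaves a single cycle. This would contradict~\eqref{e-normal}.

For the other parts we regard the tour as a directed cycle. For arcs $e_1,e_2,\dots$ that occur on it in this order, we write $e_i=p_iq_i$. Permuting the heads of parallel slots is the same as permuting their stops.

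(ii) Suppose that $(v,x)$ overtakes both slots and that $y,y'\in I_w\cap I_{w'}$. By~(i), the three slots are parallel, so their vertices are distinct and so are their stops. Each of the three intervals contains all three stops. Name the slots $e_1,e_2,e_3$ in their order on the tour, and replace them by $p_1q_2$, $p_2q_3$ and $p_3q_1$. The result is the single cycle
\[
p_1\,q_2\cdots p_3\,q_1\cdots p_2\,q_3\cdots p_1 .
\]
The new stop of $v$ is later than $x$. The vertices $w$ and $w'$ have right endpoints smaller than $r_v$ and receive stops not earlier than $x$. Hence all new slots have slack less than $r_v-x$, contradicting~\eqref{e-normal}.

(iii) Suppose that three such subpaths exist. Removing the edges $\alpha$ and $\alpha'$ splits the tour into two paths, one of which contains two of the subpaths. So we may orient the tour such that $\alpha,S_1,S_2,\alpha'$ occur in this order, where $S_1$ and $S_2$ are two of the subpaths. Let $e_1=\alpha$ and $e_4=\alpha'$. Let $e_2$ be a slot of $S_1$ overtaken by $\alpha'$, and let $e_3$ be a slot of $S_2$ overtaken by $\alpha$.

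Exchange $e_1$ with $e_3$, and $e_2$ with $e_4$. Both pairs are parallel by~(i), so the result is the single cycle
\[
p_1\,q_3\cdots p_4\,q_2\cdots p_3\,q_1\cdots p_2\,q_4\cdots p_1 .
\]
Every new slot has smaller slack than $\alpha$ or than $\alpha'$, contradicting~\eqref{e-normal}. \qed
\end{proof}

Call a real number \emph{free} if it is neither a stop nor an endpoint. Given a free number $d$, the \emph{threshold}, a vertex $v\in U$ is \emph{low} if $r_v<d$ and \emph{high} otherwise. A slot is low or high according to its vertex. A stop is \emph{high} if at least one of its slots is high. For a free time $z$ let
\[
W(z,d)=\{v\in U : v\text{ is low and has a slot pending at }z\}.
\]
These are the low vertices that we have to remember if we split the instance at~$z$.

The sets $W(z,d)$ depend on the unknown tour. We compare them with sets that depend only on the model. For $a<b$, consider the low vertices $v$ with
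\[
a<\ell_v<b<r_v .
\]
Let $T(a,b,d)$ consist of the $6k+3$ among them with the largest right endpoints, or of all of them if there are fewer. Let $\cW$ be the family of all subsets of sets of the form
\[
T(a,b,d)\cup Y,\qquad Y\subseteq U,\quad |Y|\le 6,
\]
where $a$, $b$ and $d$ range over the reals that are not endpoints. Only the positions of $a$, $b$ and $d$ among the endpoints matter. Hence $\cW$ has $2^{O(k)}n^{O(1)}$ members, each of size at most $6k+9$, and it can be listed in $2^{O(k)}n^{O(1)}$ time.

Everything else rests on the next lemma.

\begin{lemma}\label{l-split}
Let $d$ be a threshold, and let $a<b$ be high stops of a normal tour. Then there is a free time $z$ with $a<z<b$ and $W(z,d)\in\cW$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha'$ be high slots at $a$ and $b$, respectively, and let $T=T(a,b,d)$. Call a low slot \emph{old} if it is pending at $a$. Every old slot is overtaken by $\alpha$. If its stop is later than $b$, then it is overtaken by $\alpha'$ as well. Lemma~\ref{l-exchange}(iii), applied to subpaths that consist of one slot each, shows that
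\begin{equation}\label{e-old}
\text{at most two old slots have their stop later than $b$.}
\end{equation}

\pcase{Case 1:} $|T|<6k+3$.
Choose $z<b$ such that $[z,b)$ contains no stop and no endpoint. Let $(w,y)$ be a low slot pending at $z$. Then $y\ge b$. If $\ell_w>a$, then $a<\ell_w<b<r_w$, so $w\in T$. Otherwise the slot is old. At most one low slot has stop $b$, since $\alpha'$ is high. Together with~\eqref{e-old} this gives $|W(z,d)\setminus T|\le3$.

\pcase{Case 2:} $|T|=6k+3$.
Call a vertex of $U$ \emph{small} if its right endpoint is smaller than that of every vertex of $T$, and \emph{large} otherwise. We apply the same words to its slots. Two facts are immediate. High vertices are large. A large low vertex $w$ has $r_w>b$, so it belongs to $T$ if $a<\ell_w<b$.

Let $x_1<\dots<x_p$ be the stops strictly between $a$ and $b$ that have a large slot, and put $x_{p+1}=b$. We first show that $p\ge 2k+1$. Every interval of $T$ contains the stop $b$, so all of $T$ lies on the tour by~\eqref{e-sat}. At least $4k+3$ vertices of $T$ are not terminals. Such a vertex has two slots that are not parallel. By Lemma~\ref{l-exchange}(i), $\alpha'$ cannot overtake both, so one of them is not pending at $b$ and has its stop in $(a,b]$. At most one of the slots found in this way has stop $b$. The other $4k+2$ or more occupy at least $2k+1$ stops.

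As there are at most $2k$ terminals, there is an $i\le p$ such that no terminal has its left endpoint between $x=x_i$ and $x'=x_{i+1}$. Let $\gamma$ and $\gamma'$ be large slots at $x$ and $x'$, respectively. We claim that
\begin{equation}\label{e-small}
\text{at most three small slots are pending at $x$.}
\end{equation}
All small slots pending at $x$ are overtaken by $\gamma$, so they are parallel to each other. Orient the tour such that they lead from a vertex to a stop.

Let $(w_0,y_0)$ be one of them. We follow the tour forward from it until we reach a stop that is not earlier than $x'$. Suppose that we have just traversed a small slot $(w_j,y_j)$ with $x<y_j<x'$. Both slots at $y_j$ are small, so the next vertex $w_{j+1}$ is small. The slot $(w_{j+1},y_j)$ leads from a stop to a vertex, and therefore it is not pending at $x$. Hence
\[
x<\ell_{w_{j+1}}<y_j<x' .
\]
By the choice of $i$, the vertex $w_{j+1}$ is not a terminal. So the walk continues with a slot $(w_{j+1},y_{j+1})$, and $y_{j+1}>x$.

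The walk uses only stops later than $x$. It therefore never reaches $\gamma$ and must come to an end. Its last slot $(w,y)$ is small and satisfies $\ell_w<x'\le y$.

Each of these walks contains exactly one slot pending at $x$, namely its first one. Consequently, different walks are edge-disjoint. They avoid $\gamma$ and $\gamma'$, since all their slots are small. At most one walk ends at the stop $x'$, because $\gamma'$ is large. Every other walk starts with a slot overtaken by $\gamma$ and ends with a slot overtaken by $\gamma'$. By Lemma~\ref{l-exchange}(iii) there are at most two of those. This proves~\eqref{e-small}.

Now choose $z>x$ such that $(x,z]$ contains no stop and no endpoint. Then $a<z<b$. Let $(w,y)$ be a low slot pending at $z$, with $w\notin T$. If it is small, then it is one of the at most three slots in~\eqref{e-small}. If it is large, then $\ell_w<a$ and $r_w>b$. So the slot is old and $I_w$ contains $[a,b]$. By Lemma~\ref{l-exchange}(ii), applied to $\alpha$, at most one such slot has its stop in $(a,b]$. By~\eqref{e-old}, at most two have a later stop. Hence $|W(z,d)\setminus T|\le 6$. \qed
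\end{proof}

\section{The Algorithm}\label{s-algo}

We describe decompositions of a path as follows. Let $\cP$ be a family of pairs $(D,Z)$ of disjoint subsets of $V$ with $s,t\in Z$ and $|Z|\le q$. We call $q$ the \emph{width}. The set $D$ is the part already processed, and $Z$ is its boundary.

A \emph{step} to $(D,Z)\in\cP$ is a list of at most two pairs $(D_i,Z_i)\in\cP$, possibly empty, with the following properties:
\begin{itemize}
\item the sets $D_i$ are disjoint subsets of $D$;
\item the set $N=D\setminus\bigcup_i D_i$ has at most $q$ vertices;
\item $Z_i\subseteq N\cup Z$ for every $i$.
\end{itemize}
A pair $(D,Z)$ \emph{fits} a path $P$ if every edge of $P$ with an end in $D$ has its other end in $D\cup Z$. Inductively, a pair of $\cP$ is \emph{derivable} for $P$ if it fits $P$ and there is a step to it in which all pairs are derivable for $P$. Note that this depends only on those edges of $P$ that have an end in $D$.

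\begin{lemma}\label{l-structure}
Let $U$ and $A$ be as in Section~\ref{s-tours}. In $2^{O(k)}n^{O(1)}$ time we can compute a family $\cP(U,A)$ of width $13k+24$ with the following property. Every optimal path can be changed, in edges of $G[U]$ only, into an optimal path for which $(U,A)$ is derivable.
\end{lemma}

\begin{proof}
For $z<z'$ and a threshold $d$, let
\[
B(z,z',d)=\{v\in U: z<\ell_v<z'\text{ and }r_v<d\}.
\]
The family $\cP(U,A)$ consists of all pairs $(B\setminus Z,Z)$ in which $B$ is a set of this form and
\[
Z=A\cup W\cup W'\cup Y,\qquad W,W'\in\cW,\quad Y\subseteq U,\quad |Y|\le6 .
\]
The bounds on the width and the running time follow from those for $\cW$.

Take an optimal path and rearrange its tour into a normal one. Let $P$ be the resulting path. A triple $(z,z',d)$ of free numbers with $z<z'$ is \emph{good} if $W(z,d)$ and $W(z',d)$ belong to $\cW$ and at most three high stops lie between $z$ and $z'$. For a good triple, let $Y$ be the set of high vertices that have a slot at one of these stops. Put $B=B(z,z',d)$ and
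\[
Z=A\cup W(z,d)\cup W(z',d)\cup Y,\qquad D=B\setminus Z=B\setminus W(z',d).
\]
Then $(D,Z)\in\cP(U,A)$.

This pair fits $P$. Indeed, let $uv$ be an edge of $P$ with $u\in D$. If $v\notin U$, then $v\in A$. Otherwise let $x$ be the stop of $uv$. We have $x>\ell_u>z$, and we have $x<z'$ because $u\notin W(z',d)$. If $v$ is high, then $v\in Y$. If $v$ is low and $\ell_v<z$, then $v\in W(z,d)$. In the remaining case $v\in B\subseteq D\cup Z$.

We show that the pair of every good triple is derivable for $P$. We use induction on the number of low vertices of $U$ and, subject to this, on the number of high stops between $z$ and $z'$. If there is no low vertex, then $D=\emptyset$ and the empty step applies. Otherwise there are two cases.

\pcase{Case 1:} \emph{At least two high stops lie between $z$ and $z'$.}
By Lemma~\ref{l-split} there is a free time $z''$ between two of them with $W(z'',d)\in\cW$. The triples $(z,z'',d)$ and $(z'',z',d)$ are good, and each has fewer high stops. So their pairs $(D_1,Z_1)$ and $(D_2,Z_2)$ are derivable.

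We check that they form a step to $(D,Z)$. If a vertex with left endpoint before $z''$ has a slot pending at $z'$, then this slot is also pending at $z''$. Hence $D_1\subseteq D$. Clearly $D_2\subseteq D$ and $D_1\cap D_2=\emptyset$. Furthermore $N\subseteq W(z'',d)$, so $|N|\le 6k+9$. Finally, $Z_1\cup Z_2\subseteq Z\cup W(z'',d)$. A vertex of $W(z'',d)$ with left endpoint before $z$ lies in $W(z,d)\subseteq Z$. Any other vertex of $W(z'',d)$ lies in $B\setminus(D_1\cup D_2)\subseteq N\cup Z$.

\pcase{Case 2:} \emph{At most one high stop lies between $z$ and $z'$.}
Let $v$ be the low vertex of $U$ with the largest right endpoint. Decrease $d$ to a threshold $d^-$ at which $v$, and no other vertex, has become high. This creates at most two new high stops. As $\cW$ is closed under taking subsets, $(z,z',d^-)$ is good. So its pair $(D_1,Z_1)$ is derivable.

Here $D_1=D\setminus\{v\}$ and $Z_1\subseteq Z\cup\{v\}$. If $v\in Z_1$, then $v$ has a stop between $z$ and $z'$, so $v\in B\cup W(z,d)\subseteq D\cup Z$. Thus $Z_1\subseteq N\cup Z$, and $(D_1,Z_1)$ alone is a step to $(D,Z)$.

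\medskip
Now take $z$ smaller than all endpoints, and take $z'$ and $d$ larger than all endpoints. This triple is good, and its pair is $(U,A)$. \qed
\end{proof}

It remains to search through all derivations. We use the following result of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN15}. It is the special case for perfect matchings of their theorem on weighted partitions.

\begin{lemma}[\cite{BCKN15}]\label{l-rank}
Given a list of $m$ weighted perfect matchings on a nonempty set $X$, one can select at most $2^{|X|}$ of them in $m\,2^{O(|X|)}$ time such that the following holds. If a matching $M$ of the list forms a single cycle with some perfect matching $M^*$ on $X$, then so does a selected matching whose weight is at least that of $M$.
\end{lemma}

Here two parallel edges count as a cycle. We call $(V\setminus\{s,t\},\{s,t\})$ the \emph{final pair}.

\begin{lemma}\label{l-dp}
Let $\cP$ be a family of width $q$ that contains the final pair. If the final pair is derivable for some optimal path, then an $(s,t)$-path of maximum weight can be found in $2^{O(q)}(|\cP|+n)^{O(1)}$ time.
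\end{lemma}

\begin{proof}
Give each edge the sum of the weights of its ends. This does not change which $(s,t)$-paths are heaviest.

Let $\cR$ be a list of linear forests whose paths all end in a set $X$ with $s,t\in X$ and $|X|\le2q$. To \emph{reduce} $\cR$, group its members according to their degrees at the vertices of $X$. In each group, apply Lemma~\ref{l-rank} to the matchings that pair the two ends of each path. (The empty forest forms a group of its own, and we keep it.) At most $2^{O(q)}$ forests remain.

Suppose that $F\in\cR$ and that $F\cup Q$ is an $(s,t)$-path, where the edge set $Q$ shares no edge with any member of $\cR$, and shares no vertex outside $X$ with any of them. Then $Q$ and the auxiliary edge $st$ pair up the ends of the paths of $F$, and this pairing forms a single cycle with that of $F$. Hence $F'\cup Q$ is an $(s,t)$-path for some remaining forest $F'$ that is at least as heavy as $F$.

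For $(D,Z)\in\cP$, let $E(D,Z)$ be the set of edges of $G[D\cup Z]$ with an end in~$D$. We maintain a list $\cR(D,Z)$, initially empty, of linear forests contained in $E(D,Z)$ whose paths end in $Z$. A step to $(D,Z)$ is \emph{processed} as follows. Put $X=N\cup Z$, and let $E_0$ be the set of edges of $G[X]$ with an end in $N$. Note that $E_0$ and the sets $E(D_i,Z_i)$ are pairwise disjoint subsets of $E(D,Z)$.
\begin{enumerate}
\item Form all unions of one forest from each list $\cR(D_i,Z_i)$; for the empty step, take the empty forest. Keep the unions that are linear forests, and reduce.
\item For each $e\in E_0$ in turn, add to the list all linear forests $F\cup\{e\}$ with $F$ in the list, and reduce.
\item Discard the forests in which a vertex of $N$ has degree one. Add the others to $\cR(D,Z)$, and reduce that list with respect to $Z$.
\end{enumerate}
The algorithm runs $|\cP|$ rounds, and in each round it processes all $O(|\cP|^3)$ steps. This takes the time claimed.

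Let $P$ be an $(s,t)$-path. Suppose that $(D,Z)$ has a derivation for $P$ of depth at most $j$, and let $F=E(P)\cap E(D,Z)$. We claim that from the end of round $j$ onwards the following holds:
\begin{quote}
if $Q$ is a set of edges without ends in $D$ and $F\cup Q$ is an $(s,t)$-path, then $F'\cup Q$ is an $(s,t)$-path for some $F'\in\cR(D,Z)$ at least as heavy as $F$.
\end{quote}
We argue by induction on $j$, using the last step of the derivation. Its pairs fit $P$, so $F$ is the disjoint union of the sets $F_i=E(P)\cap E(D_i,Z_i)$ and of $F_0=E(P)\cap E_0$. In the path $F\cup Q$, the edges outside $F_i$ have no end in $D_i$. By induction we can thus replace the sets $F_i$, one after the other, by members of $\cR(D_i,Z_i)$. We still have an $(s,t)$-path, and its weight has not decreased.

The union of these members is formed in Stage~1. In Stage~2 we add an edge $e$ precisely when $e\in F_0$. Each reduction leaves a forest that is completed to an $(s,t)$-path, without loss of weight, by $Q$ and the edges of $F_0$ not yet added. The forest reached at the end has no path ending in $N$, since $Q$ avoids $D$. So it is not discarded in Stage~3. Later reductions of $\cR(D,Z)$ also preserve the property. This proves the claim.

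A derivation of least depth has depth at most $|\cP|$. Apply the claim to the final pair with $Q=\emptyset$. Every nonempty member of the list of the final pair is an $(s,t)$-path, and the heaviest of them has maximum weight. \qed
\end{proof}

We can now prove our main result.

\begin{proof}[of Theorem~\ref{t-main}]
Cao and Marx~\cite{CM15} showed that an interval deletion set of size at most $k$ can be found in $10^kn^{O(1)}$ time if there is one. Let $A$ be such a set together with $s$ and $t$, and let $U=V\setminus A$. Add the final pair to $\cP(U,A)$. The pair $(U,A)$ alone is a step to the final pair, with $N=A\setminus\{s,t\}$. So Lemmas~\ref{l-structure} and~\ref{l-dp} solve {\sc Longest $(s,t)$-Path} in $2^{O(k)}n^{O(1)}$ time.

For {\sc Longest Path}, try all pairs $s,t$, as well as the paths with one vertex. For {\sc Longest Cycle}, try all edges $st$ and look for a heaviest $(s,t)$-path that does not use this edge. Deleting the edge is harmless, as both its ends lie in $A$. \qed
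\end{proof}

\section{Extensions}\label{s-ext}

As in the proof above, it suffices to prove Theorem~\ref{t-ext} for {\sc Longest $(s,t)$-Path}.

\begin{proof}[of Theorem~\ref{t-ext}(i)]
We use a result of Jansen, de Kroon and W{\l}odarczyk~\cite{JKW23} about hereditary graph classes that are closed under disjoint union. If vertex deletion to such a class can be solved in $2^{O(k)}n^{O(1)}$ time, then the corresponding variant of treewidth can be approximated within a constant factor, together with a decomposition, in $2^{O(k)}n^{O(1)}$ time. By~\cite{CM15}, we thus obtain a tree $\cI$-decomposition of $G$ of width $O(k)$.

Remove $s$ and $t$ from $L$, and put them in every bag. After adding bags, we may assume that the tree is rooted and binary, with root bag $\{s,t\}$. We may also assume that every bag meeting $L$ is a leaf of the form $U\cup A$, where $U\subseteq L$ and $A$ is the bag of its parent.

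To each node other than the root assign a pair $(D,Z)$. The set $Z$ is the intersection of its bag with the bag of its parent. The set $D$ consists of the vertices that occur in its subtree but not in $Z$. To the root assign the final pair. All these pairs fit every path. If the bag of a node avoids $L$, then the pairs of its children form a step to its pair. Every other node has a pair $(U,A)$ as above.

Let $\cP$ consist of all these pairs and all the families $\cP(U,A)$. Start with any optimal path, and apply Lemma~\ref{l-structure} to the sets $U$ one after another. These sets are disjoint, so a change inside one of them does not affect the edges incident with another. In the end every pair $(U,A)$ is derivable, and hence so is the final pair. Now apply Lemma~\ref{l-dp}. \qed
\end{proof}

For circular-arc graphs we use Lemma~\ref{l-split} once more, to find a place where the circle can be cut.

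\begin{proof}[of Theorem~\ref{t-ext}(ii)]
Let $A$ be the given set together with $s$ and $t$, and increase $k$ by two. Let $U=V\setminus A$. Compute a model of $G[U]$ on the circle $\mathbb R/\mathbb Z$~\cite{Mc03}. We may assume that all endpoints are distinct and that no arc is the whole circle.

Define stops, slots, tours and rearrangements as before. The slack of $(v,x)$ is now the distance from $x$ forward to the end of the arc of $v$. Let $P$ be an optimal path with a normal tour. We may assume that it has a stop, as otherwise $P$ lies in all the graphs constructed below.

Lift the arcs, stops and slots to the real line, so that each is repeated with period~$1$. Define pending, overtaking, low, high, $W(z,d)$ and $T(a,b,d)$ for the lifts. Lifted slots whose stops lie in an interval of length less than $1$ project to distinct slots of the tour. So the proof of Lemma~\ref{l-exchange} applies to them.

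The proof of Lemma~\ref{l-split} then remains valid whenever $a<b<d<a+1$. Indeed, all slots to which it applies Lemma~\ref{l-exchange}, and all slots on its walks, have their stops in $[a,d]$. Moreover, each terminal has at most one lift with left endpoint between $a$ and $b$. Let $\cW$ now denote the family of the projections to $U$ of the sets defined in Section~\ref{s-tours}, for such $a$, $b$ and $d$. It still has $2^{O(k)}n^{O(1)}$ members.

Choose a lifted slot $(v,a)$ of maximum slack. Choose a threshold $d<r_v$ such that $[d,r_v)$ contains no stop and no endpoint. Then $a<d<a+1$, and the stop $a$ is high. A slot $(w,x)$ with $x<a$ satisfies $r_w\le x+(r_v-a)<r_v$, so it is low. Thus $a$ is the first high stop on the line.

Let $b$ be the second one. If $b<d$, take the time $z\in(a,b)$ given by Lemma~\ref{l-split}. Otherwise put $z=d$, in which case $W(z,d)=\emptyset$. In both cases $a$ is the only high stop before $z$. Let $S$ consist of the projection of $W(z,d)$, which belongs to $\cW$, and of the two vertices at the stop $a$.

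Consider a vertex $u\in U\setminus S$ with a lifted interval that contains $z$. If this lift is low, then all its stops come before $z$, and we keep only the part of the arc before $z$. If it is high, then all its stops come after $z$, and we keep only the part after $z$. Now no arc of $U\setminus S$ contains the point $z$ of the circle. So these arcs represent an interval graph, which is a spanning subgraph of $G[U\setminus S]$. Let $G'$ be obtained from $G$ by replacing $G[U\setminus S]$ with this subgraph. Every arc still contains its stops, so $P$ is a path of $G'$. Furthermore, $A\cup S$ is an interval deletion set of $G'$ of size $O(k)$.

The graph $G'$ is determined by $S$ and by the positions of $z$ and $d$ among the endpoints, up to a common integer shift. The algorithm tries all $2^{O(k)}n^{O(1)}$ possibilities. It applies Theorem~\ref{t-main} to each resulting subgraph of $G$ and returns the heaviest path found. \qed
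\end{proof}

\begin{proof}[of Corollary~\ref{c-cover}]
Let $n\ge2$ and $1\le p\le n$. The graph $G$ has a path cover with at most $p$ paths if and only if adding $p$ universal vertices makes it hamiltonian. Universal vertices can be represented by intervals, so the deletion set does not grow. Hence Theorem~\ref{t-main} solves {\sc Path Cover}.

For {\sc $\ell$-Path Cover}, attach a pendant vertex $u'$ to every prescribed vertex $u$ and add $u'$ to the deletion set. The new graph has a smallest path cover that uses every edge $uu'$. Indeed, if $u'$ is a path on its own, we can join it to $u$, after removing one other edge at $u$ if necessary. Deleting the pendant vertices from such a cover gives a cover of $G$ with the prescribed ends, and this operation can be reversed. So the problem reduces to {\sc Path Cover} with parameter $k+\ell$.

For {\sc Cycle Cover}, replace the path $P$ by a smallest cycle cover, and omit $s$ and $t$. A tour is now a union of cycles, and a rearrangement must have the same number of cycles. Statement~\eqref{e-sat} is trivial. Exchanging two slots on different cycles merges these cycles, so a slot can only overtake slots on its own cycle. Therefore all slots in any one part of Lemma~\ref{l-exchange} lie on one cycle, and the proof of that lemma applies. The proofs of Lemmas~\ref{l-split} and~\ref{l-structure} are unchanged.

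In Lemma~\ref{l-dp} we use edge sets of maximum degree two in which every vertex of $D$ has degree exactly two. Instead of applying Lemma~\ref{l-rank}, we keep one edge set for each choice of the degrees on the boundary and of the pairing of the path ends, namely one with the fewest cycles. Edge sets that agree in these data have the same completions, and a completion closes the same number of further cycles in each. There are $2^{O(k\log k)}$ such choices. \qed
\end{proof}

\section{Future Work}\label{s-con}

We end with four questions that our method leaves open.

The algorithms of~\cite{BFGKPP15,Ke85} run in linear time, whereas ours have a large polynomial factor. Can {\sc Hamilton Cycle} be solved in linear time for each fixed size of the interval deletion set? This would give a linear-time algorithm for {\sc 2-Hamilton Path} on interval graphs.

Cocomparability graphs are the other superclass proposed in~\cite{BFGKPP15}. Are our problems fixed-parameter tractable when we are given $k$ vertices whose deletion leaves a cocomparability graph? Our exchanges rely on the interval model, so a new idea seems necessary.

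Our rearrangements preserve the path as a whole, but they may change the order in which it visits the deleted vertices. For this reason we do not know how to cover an interval graph, in fixed-parameter time, by $k$ disjoint paths that join $k$ prescribed pairs of vertices.

Finally, can the bound for {\sc Cycle Cover} in Corollary~\ref{c-cover} be improved to $2^{O(k)}n^{O(1)}$?

\begin{thebibliography}{99}

\bibitem{AP90}
S.R. Arikati and C. Pandu Rangan, Linear algorithm for optimal path cover problem on interval graphs, Information Processing Letters 35 (1990) 149--153.

\bibitem{AN10}
K. Asdre and S.D. Nikolopoulos, The 1-fixed-endpoint path cover problem is polynomial on interval graphs, Algorithmica 58 (2010) 679--710.

\bibitem{Ba06}
P. Baptiste, Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management, Proc. SODA 2006, 364--367.

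\bibitem{BKKRS25}
J. Beisegel, K. Klost, K. Knorr, F. Ratajczak, and R. Scheffler, A graph width perspective on partially ordered Hamiltonian paths, arXiv:2503.03553, 2025.

\bibitem{BCKN15}
H.L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof, Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth, Information and Computation 243 (2015) 86--111.

\bibitem{BL76}
K.S. Booth and G.S. Lueker, Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms, J. Comput. Syst. Sci. 13 (1976) 335--379.

\bibitem{BT01}
V. Bouchitt\'e and I. Todinca, Treewidth and minimum fill-in: grouping the minimal separators, SIAM Journal on Computing 31 (2001) 212--232.

\bibitem{BFGKPP15}
H. Broersma, J. Fiala, P.A. Golovach, T. Kaiser, D. Paulusma, and A. Proskurowski, Linear-time algorithms for scattering number and Hamilton-connectivity of interval graphs, Journal of Graph Theory 79 (2015) 282--299; arXiv:1301.5953.

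\bibitem{CM15}
Y. Cao and D. Marx, Interval deletion is fixed-parameter tractable, ACM Transactions on Algorithms 11 (2015), Article 21.

\bibitem{CFGKZ21}
S. Chaplick, F.V. Fomin, P.A. Golovach, D. Knop, and P. Zeman, Kernelization of graph Hamiltonicity: proper $H$-graphs, SIAM Journal on Discrete Mathematics 35 (2021) 840--892.

\bibitem{Da93}
P. Damaschke, Paths in interval graphs and circular arc graphs, Discrete Mathematics 112 (1993) 49--64.

\bibitem{EGHK21}
E. Eiben, R. Ganian, T. Hamm, and O. Kwon, Measuring what matters: a hybrid approach to dynamic programming with treewidth, J. Comput. Syst. Sci. 121 (2021) 57--75.

\bibitem{FGLS10}
F.V. Fomin, P.A. Golovach, D. Lokshtanov, and S. Saurabh, Intractability of clique-width parameterizations, SIAM Journal on Computing 39 (2010) 1941--1956.

\bibitem{GMN17}
A.C. Giannopoulou, G.B. Mertzios, and R. Niedermeier, Polynomial fixed-parameter algorithms: a case study for longest path on interval graphs, Theor. Comput. Sci. 689 (2017) 67--95.

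\bibitem{GG64}
P.C. Gilmore and R.E. Gomory, Sequencing a one state-variable machine: a solvable case of the traveling salesman problem, Operations Research 12 (1964) 655--679.

\bibitem{GKSSZ20}
P.A. Golovach, R. Krithika, A. Sahu, S. Saurabh, and M. Zehavi, Graph Hamiltonicity parameterized by proper interval deletion set, Proc. LATIN 2020, Lecture Notes in Computer Science 12118, 104--115.

\bibitem{IPZ01}
R. Impagliazzo, R. Paturi, and F. Zane, Which problems have strongly exponential complexity?, J. Comput. Syst. Sci. 63 (2001) 512--530.

\bibitem{IMN11}
K. Ioannidou, G.B. Mertzios, and S.D. Nikolopoulos, The longest path problem has a polynomial solution on interval graphs, Algorithmica 61 (2011) 320--341.

\bibitem{JKW23}
B.M.P. Jansen, J.J.H. de Kroon, and M. W{\l}odarczyk, 5-approximation for $\mathcal H$-treewidth essentially as fast as $\mathcal H$-deletion parameterized by solution size, Proc. ESA 2023.

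\bibitem{Ke85}
J.M. Keil, Finding Hamiltonian circuits in interval graphs, Information Processing Letters 20 (1985) 201--206.

\bibitem{LW17}
P. Li and Y. Wu, A linear time algorithm for the 1-fixed-endpoint path cover problem on interval graphs, SIAM Journal on Discrete Mathematics 31 (2017) 210--239.

\bibitem{Mc03}
R.M. McConnell, Linear-time recognition of circular-arc graphs, Algorithmica 37 (2003) 93--147.

\bibitem{MB14}
G.B. Mertzios and I. Bez\'akov\'a, Computing and counting longest paths on circular-arc graphs in polynomial time, Discrete Applied Mathematics 164 (2014) 383--399.

\bibitem{Mu96}
H. M\"uller, Hamiltonian circuits in chordal bipartite graphs, Discrete Mathematics 156 (1996) 291--298.

\bibitem{SCH92}
W.K. Shih, T.C. Chern, and W.L. Hsu, An $O(n^2\log n)$ time algorithm for the Hamiltonian cycle problem on circular-arc graphs, SIAM Journal on Computing 21 (1992) 1026--1046.

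\end{thebibliography}
\end{document}
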